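# Fixed sets and isotropy of smooth finite group actions on definite 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a smooth action of a finite group on a simply connected definite 4-manifold has the fixed sets, isotropy representations and action on homology of an equivariant connected sum of linear actions, provided that the group is cyclic, or has odd order, or has a fixed point. This extends a theorem of Hambleton and Tanase on cyclic groups of odd order. The proof uses the fixed sets in two Yang–Mills moduli spaces, one subgroup at a time.

## Introduction

The simplest finite group actions on a connected sum of complex projective planes come from gluing together linear actions on the summands. We ask whether an arbitrary smooth action can be told apart from these by its fixed sets.

Throughout, $X$ is a smooth, closed, simply connected 4-manifold with positive definite intersection form. A finite group $G$ acts on $X$ smoothly and effectively, preserving the orientation. By Donaldson's theorem [D], $H_2(X;\mathbb Z)$ has an orthonormal basis $e_1,\dots,e_n$, with $n\ge0$, and $G$ permutes this basis up to sign. We consider three invariants of the action:

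- **(A)** the signed permutation representation on $H_2(X;\mathbb Z)$;
- **(B)** the fixed sets $X^H$ of the subgroups $H\ne1$, with their incidence relations and normal Euler numbers;
- **(C)** the oriented tangential representations along these fixed sets.

For cyclic groups of odd order, these invariants are those of a connected sum of linear actions. This was proved by Hambleton and Lee [HL1] for homologically trivial actions, and by Hambleton and Tanase [HT, Theorem A] in general. Baraglia [Ba] recently gave a Seiberg–Witten proof for groups of prime order, which needs only $H_1(X;\mathbb Z)=0$ and also determines the weights of equivariant line bundles. It covers involutions when no $e_i$ is sent to $-e_i$.

Outside this range there are new phenomena. Basis elements can change sign, fixed sets can contain circles and non-orientable surfaces, and there need be no invariant spin$^c$ structure. The models must therefore include antiunitary transformations of $\mathbb{CP}^2$, as in the constructions of Pesikoff [P]. Our main result is that nothing more is needed.

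**Theorem A.** *Suppose that one of the following holds:*

1. *$G$ is cyclic, of any order;*
2. *$G$ has odd order;*
3. *$G$ has a fixed point in $X$.*

*Then $(X,G)$ has the same fixed-point data as an equivariant connected sum of linear actions on $\mathbb{CP}^2$ and $S^4$.*

The fixed-point data (Definition 1.3) consist of (A), (B), (C) and the weights of equivariant line bundles. In case (3) there is no assumption on the group or on its action on homology. By [M], this case includes all homologically trivial actions with $n\ge3$.

The proof also determines which groups of odd order can act. For $n=1$ this is known from [W].

**Theorem B.** *Let $G$ have odd order. Either $G$ has a fixed point and is abelian of rank at most two, or $G$ preserves exactly one pair $\pm e_i$ and is isomorphic to an irreducible subgroup of $PU(3)$ with an abelian normal subgroup of index three. Thus a group of odd order acts on some such $X$ if and only if it embeds in $PU(3)$.*

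Pesikoff [P] showed that a subgroup of the diagonal group $\{\pm1\}^n$ which is realized by a smooth action on $\#^n\mathbb{CP}^2$ has rank at most $3$ if $n$ is odd, and at most $8+\log_2n$ in general. We obtain the sharp bound for every $n$.

**Theorem C.** *If $G=(\mathbb Z/2)^k$ preserves some pair $\pm e_i$, then $k\le3$.*

Theorem A does not treat fixed-point-free actions of non-cyclic groups of even order. Unlike [Ba], it requires simple connectivity.

The use of the instanton moduli space as an equivariant cobordism, and the Euler characteristic count that produces a tree, come from [HL1] and [HT]. Arcs of invariant instantons were used earlier by Furuta [Fu], and equivariant line bundles over the moduli space appear in [AH]. We depart from [HT] in three ways.

- We perturb each fixed set separately, so equivariant general position is not needed.
- We exclude circuits by comparing weights of line bundles, which does not require the fixed strata to be orientable.
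- We recover orientations and Euler numbers from an equivariant form of the $SO(3)$ argument of Fintushel and Stern [FS].

## 1. The linear models

### 1.1. Four-dimensional representations

Let $T$ be an oriented 4-dimensional real representation. If $h$ rotates $T$ through the angles $(a,b)$, its trace on $\Lambda^\pm(T)$ is $1+2\cos(a\pm b)$. Two oriented representations are *opposite* if there is an orientation-reversing isomorphism between them.

**Lemma 1.1.** *Let $T,T'$ be oriented 4-dimensional representations of a finite group $H$.*

1. *If they are isomorphic as oriented representations of every cyclic subgroup, they are isomorphic as oriented representations of $H$.*
2. *If $T^H=0$, then $T^h=0$ for some $h\in H$.*

*Proof.* We first note that $H$ preserves a line in $T$ whenever $\Lambda^+(T)\cong\Lambda^-(T)$. Indeed, the image of $H$ in $SO(4)/\{\pm1\}=SO(3)\times SO(3)$ is then conjugate into the diagonal, whose preimage is the stabilizer of a line.

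In (1), the characters give an isomorphism $T\to T'$. If it reverses orientation, then $\Lambda^+(T)\cong\Lambda^-(T')\cong\Lambda^-(T)$, and we compose it with the reflection along an invariant line.

For (2), suppose that every element fixes a non-zero vector. Then $\Lambda^\pm(T)$ have the same character, so there is an invariant line. Let $H_0$ be the subgroup acting trivially on it. An element outside $H_0$ has both $1$ and $-1$ as eigenvalues, and hence has trace zero. So $\dim T^H=\dim T^{H_0}/[H:H_0]>0$. ∎

### 1.2. Linear actions on $\mathbb{CP}^2$ and $S^4$

An action on $S^4$ is *linear* if it is given by a homomorphism to $SO(5)$. An action on $\mathbb{CP}^2$ is *linear* if it is given by unitary and antiunitary transformations of $\mathbb C^3$. We describe the latter as follows.

Let $1\to S^1\to\tilde H\to H\to1$ be an extension in which $H$ acts on $S^1$ through a character $\varepsilon\colon H\to\{\pm1\}$. Put $H_+=\ker\varepsilon$. A *semilinear representation* is a complex vector space $V$ on which $\tilde H$ acts, with $S^1$ acting by scalar multiplication, $\tilde H_+$ linearly, and the other elements antilinearly. A virtual representation is *genuine* if it is the class of an actual one.

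A *weight* of $H$ is an $S^1$-conjugacy class of splittings $s\colon H\to\tilde H$. There are finitely many. The *multiplicity* $m_s(V)$ is the dimension of the fixed space $V^s$ of $s(H)$, taken over $\mathbb C$ if $H=H_+$ and over $\mathbb R$ otherwise. It is defined for virtual representations by additivity.

The components of $P(V)^H$ are the complex or real projective spaces $P(V^s)$ with $m_s>0$. The tangential representation $T$ along $P(V^s)$ satisfies $s^*V\cong T\oplus\mathbb R\oplus\mathbb R_\varepsilon$.

**Lemma 1.2.** *A virtual semilinear representation $V$ is genuine if its restriction to $\tilde H_+$ is genuine. Moreover $m_s(V)=m_{s|H_+}(V)$.*

*Proof.* Suppose $H\ne H_+$. For semilinear $W$ and $W'$, the complex vector space $\operatorname{Hom}_{\tilde H_+}(W,W')$ has an antilinear involution with fixed set $\operatorname{Hom}_{\tilde H}(W,W')$. Hence
$$\dim_{\mathbb R}\operatorname{Hom}_{\tilde H}(W,V)=\dim_{\mathbb C}\operatorname{Hom}_{\tilde H_+}(W,V).$$
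Take $W$ irreducible for the first statement, and one-dimensional for the second. ∎

Since $\mathbb C^3$ has odd dimension, an antiunitary involution of $\mathbb{CP}^2$ is conjugate to complex conjugation. Its fixed set is $\mathbb{RP}^2$, with normal Euler number $-1$.

### 1.3. Equivariant connected sums

Take a finite tree on which $G$ acts, fixing a root $r$. Write $G_i$ for the stabilizer of a vertex $i$, and $i^-$ for the parent of $i\ne r$. Let $G$ act compatibly on $\coprod Y_i$, where $Y_i$ is a linear $G_i$-action on $\mathbb{CP}^2$, except that $Y_r$ may be a linear action on $S^4$.

Suppose given *connecting points* $p_i\in Y_i$ and $q_i\in Y_{i^-}$ for $i\ne r$. They must all be distinct, depend equivariantly on $i$, and have opposite tangential representations of $G_i$. Gluing at these pairs of points gives the *equivariant connected sum* $Y$.

The vertices fixed by a subgroup $H\ne1$ form a subtree containing $r$. The set $Y^H$ is obtained from the corresponding sets $Y_i^H$ by connected sums at the pairs $(p_i,q_i)$. Here the connected sum of two points is empty, and normal Euler numbers of surfaces add.

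**Definition 1.3.** Two actions on $X$ and $Y$ have the *same fixed-point data* if there are an equivariant isometry $\varphi\colon H_2(X;\mathbb Z)\to H_2(Y;\mathbb Z)$ and, for each $H\ne1$, a bijection $F\mapsto F'$ from the components of $X^H$ to those of $Y^H$, with the following properties.

1. The bijections respect the action of $G$ and the inclusions $X^H\subset X^K$ for $K\subset H$.
2. $F$ and $F'$ are diffeomorphic. If they are surfaces, they have the same normal Euler number, and $\varphi[F]=[F']$ mod 2.
3. The oriented tangential representations of $H$ along $F$ and $F'$ are isomorphic.
4. If $h\ne1$ fixes a class $c$, then $h$ lifts to the line bundles dual to $c$ and $\varphi(c)$, with equal eigenvalues over corresponding components of $X^h$ and $Y^h$.

## 2. Equivariant moduli spaces

We identify $H_2(X;\mathbb Z)$ with $H^2(X;\mathbb Z)$. The group $G$ acts on the set $I=\{1,\dots,n\}$ of pairs $\pm e_i$. The stabilizer $G_i$ acts on $e_i$ by a sign $\varepsilon_i$. We call $h\in G_i$ *linear* or *antilinear at $i$* according to this sign.

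Fix an invariant metric. Let $E$ be one of the following bundles:

- **(a)** the $SU(2)$-bundle with $c_2=-1$;
- **(b)** the $U(2)$-bundle $L\oplus\mathbb C$ with $c_1(L)=e_i$. In this case we replace $G$ by a cyclic subgroup fixing $e_i$.

Let $\mathcal B$ be the space of connections on $\operatorname{ad}E$ modulo gauge, $\mathcal B^*$ its irreducible part, and $\mathcal M\subset\mathcal B$ the self-dual moduli space. The group $G$ acts on all three. The following standard facts do not require the metric to be generic. See [D], [FU], [FS], [DK, Chapter 4], and, for equivariance, [HL2] and [HT, Section 2].

**(M1)** In case (a), $\mathcal M$ contains one reducible $D_i$ for each $i\in I$. Outside a compact set, $\mathcal M$ is cut out transversely and is equivariantly diffeomorphic to a collar $X\times(0,\lambda_0)$. We identify $X$ with a cross-section of the collar. In case (b), $\mathcal M$ is compact and contains a single reducible $D_i$.

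**(M2)** The automorphisms of $D_i$ covering elements of $G_i$ form an extension $\tilde G_i$ of $G_i$ by $S^1$, with sign $\varepsilon_i$. The irreducible part $N_i$ of a small neighbourhood of $D_i$ in $\mathcal B$ is $G_i$-homotopy equivalent to the projective space of an infinite-dimensional semilinear representation.

**(M3)** Near $D_i$, the moduli space is $\kappa^{-1}(0)/S^1$, where the Kuranishi map $\kappa\colon H^1\to H^2$ is a $\tilde G_i$-map of finite-dimensional semilinear representations. The virtual representation $V_i=H^1-H^2$ has complex dimension $3$ in case (a). In case (b) it has dimension $0$ and is the index of $\delta\otimes L$, where
$$\delta=d^*\oplus d^-\colon\Omega^1\to\Omega^0\oplus\Omega^2_-.$$

If $H$ fixes $[A]\in\mathcal B^*$, it acts on $\operatorname{ad}E$ preserving $A$. The index $U\in RO(H)$ of $d_A^*\oplus d_A^-$ is locally constant on $(\mathcal B^*)^H$. By (M1)–(M3),
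$$U=T_xX\oplus\mathbb R\ \text{ at }x\in X^H,\qquad U=s^*V_i-\mathbb R_{\varepsilon_i}\ \text{ on the component of }N_i^H\text{ of weight }s.\tag{2.1}$$

### 2.1. Line bundles and weights

**Lemma 2.1.** *Let a finite group $H$ act on a connected manifold $B$, possibly of infinite dimension, with $H^1(B;\mathbb Z)=0$. Let $L$ be a Hermitian line bundle with $h^*c_1(L)=\varepsilon(h)c_1(L)$, for a sign character $\varepsilon$. Then an extension of $H$ by $S^1$ acts semilinearly on $L$, with sign $\varepsilon$. It is unique up to gauge transformation.*

*Proof.* The group of all semilinear isometric lifts, divided by the constants $S^1$, is an extension of $H$ by $C(B,S^1)/S^1=C(B,\mathbb R)/\mathbb R$. This is a real vector space, so the extension splits, uniquely up to conjugacy. ∎

**Proposition 2.2.** *For each reducible $D_i$ there is a line bundle $\mathcal L_i\to\mathcal B^*$ with a semilinear action of $\tilde G_i$, such that:*

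1. *on $N_i$ it is the tautological bundle;*
2. *on $N_j$, for $j\ne i$, it is a product, equivariantly over $G_i\cap G_j$;*
3. *in case (a), $L_i=\mathcal L_i|_X$ has first Chern class $\pm e_i$.*

*These bundles can be chosen so that $G$ permutes them.*

*Proof.* We use Donaldson's $\mu$-classes. The space $\mathcal B^*$ is connected and $H^1(\mathcal B^*;\mathbb Z)=0$ [DK, §5.1]. Let $\mathcal G$ be the determinant-one gauge group, and $\mathbb E\to B\mathcal G\times X$ the universal bundle. The homotopy fibration $B\{\pm1\}\to B\mathcal G\to\mathcal B^*$ gives an exact sequence
$$0\to H^2(\mathcal B^*;\mathbb Z)\to H^2(B\mathcal G;\mathbb Z)\to\mathbb Z/2.$$
The slant product $c_2(\mathbb E)/e_i$ maps to $c_1(E)\cdot e_i$ mod 2. So $c_2(\mathbb E)/e_i$ in case (a), and $2c_2(\mathbb E)/e_i$ in case (b), descends to a class $\mu_i$ on $\mathcal B^*$, natural under $G$.

Let $t$ generate $H^2$ of the classifying space of the stabilizer circle of $D_j$ in $\mathcal G$. A generator of $H^2(N_j;\mathbb Z)$ pulls back to $2t$. Over this classifying space, $c_2(\mathbb E)$ is $-(e_j+t)^2$ in case (a) and $-(e_i+t)t$ in case (b). Hence $\mu_i$ generates $H^2(N_i;\mathbb Z)$ and vanishes on $N_j$ for $j\ne i$. In case (a), $\mu_i|_X=\pm e_i$ by [DK, 5.3.3].

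Choose $\mathcal L_i$ with Chern class $\pm\mu_i$, with the sign that makes it tautological on $N_i$, and apply Lemma 2.1. Uniqueness on $N_i$ identifies the resulting extension with $\tilde G_i$ and gives (1). Uniqueness on $N_j$ gives (2). Do this for one $i$ in each orbit and translate by $G$. ∎

Suppose that $H\subset G_i$ fixes $z\in\mathcal B^*$. The stabilizer in $\tilde H$ of a unit vector in the fibre of $\mathcal L_i$ at $z$ defines a weight $\lambda_i(z)$ of $H$. The function $\lambda_i$ is locally constant on $(\mathcal B^*)^H$. It equals $s$ on the component of $N_i^H$ of weight $s$. If $j\ne i$ is fixed by $H$, it takes a single value $\lambda_i(j)$ on all of $N_j^H$.

On a component of $(\mathcal B^*)^H$ where $\lambda_i=s$, the fixed subbundle $\mathcal L_i^s$ is a complex line bundle if $H$ is linear at $i$, and a real line bundle otherwise. Let $a_i$ be its mod 2 Euler class. It vanishes on $N_j^H$ for $j\ne i$.

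### 2.2. Cobordisms of fixed sets

Let $H\ne1$. An *outer end* for $H$ is a component of $X^H$; these occur only in case (a). An *inner end* at an $H$-fixed reducible $D_i$ is a weight $s$ with $m_s(V_i)>0$. We regard it as a complex or real projective space $P$ of dimension $m_s-1$, mapped linearly into the component of $N_i^H$ of weight $s$. The class $a_i$ generates $H^*(P;\mathbb F_2)$.

For a component $Z$ of $(\mathcal B^*)^H$, put $d(Z)=\dim U^H$. By (2.1), every end in $Z$ has real dimension $d(Z)-1$.

**Proposition 2.3.** *The union of the ends in $Z$ bounds a compact manifold of dimension $d(Z)$ mapping to $Z$. In case (a), this manifold is orientable if $|H|$ is odd.*

*Proof.* The set $Z$ is a Hilbert manifold. The self-duality equation restricts to a Fredholm section, of index $d(Z)$, of the fixed subbundle over $Z$. We perturb only this restricted section.

Consider an $H$-fixed reducible $D_i$ and a weight $s$. The part of $N_i^H$ of weight $s$ is the quotient of the irreducible $s(H)$-fixed part of the slice by $S^1$ or $\{\pm1\}$. There the equation reduces to $\kappa\colon(H^1)^s\to(H^2)^s$. Replace this map near the origin by a complex or real linear map of maximal rank, using an invariant cut-off function. Near $D_i$, the irreducible zero set becomes an open cone on the inner end if $m_s>0$, and is empty otherwise. Different weights give disjoint open subsets of $(\mathcal B^*)^H$, so these changes are independent.

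On the collar the section is already transverse. Truncate the cones and the collar. The remaining zero set is compact, so a small finite-dimensional perturbation, relative to the boundary, makes it transverse. This gives the required manifold.

In case (a), the determinant line of $U$ is trivial on $\mathcal B^*$ [DK, §5.4]. If $|H|$ is odd, the non-fixed part of the deformation complex has a complex structure, so the determinant line of $U^H$ is trivial too (compare [HL1, Lemma 8]). ∎

We use case (b) only through the following consequence.

**Corollary 2.4.** *Let $H$ be a cyclic subgroup fixing $e_i$, and let $c_1(L)=\pm e_i$. Then the index of $\delta\otimes L$ is zero as a virtual representation of the extension $\tilde H$ acting on $L$.*

*Proof.* In case (b), distinct ends have distinct values of $\lambda_i$, so each $Z$ contains at most one. A single end $P$ cannot bound in $Z$, because the top power of $a_i$ evaluates to $1$ on it. Thus $m_s\le0$ for all $s$. Since $\tilde H$ is abelian, $\sum m_s=\dim V_i=0$, so $V_i=0$. The statement for $L^{-1}$ follows by conjugation. ∎

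### 2.3. The graph of a subgroup

From now on we are in case (a). For $H\ne1$, define a finite bipartite graph $\Gamma_H$.

- Its *black vertices* are the elements of $I^H$.
- Its *white vertices* are the components of $(\mathcal B^*)^H$ that contain an end.
- Its *edges* are the inner ends. An inner end at $i$ joins $i$ to the component containing it.

Write $X_Z=X^H\cap Z$. A white vertex with $d(Z)=1$ is called an *arc*.

**Lemma 2.5.** *Let $Z$ be a white vertex of $\Gamma_H$.*

1. *The weight $\lambda_i$ is constant on each component of $\Gamma_H\setminus\{i\}$, and has distinct values on distinct edges at $i$. In particular $\Gamma_H$ is a forest.*
2. *An arc contains an even number of ends.*
3. *If $d(Z)\ge2$ and $i$ is a neighbour of $Z$, then the power of $a_i$ of degree $d(Z)-1$ evaluates to $1$ on $X_Z$. So $d(Z)\ge2$ implies $X_Z\ne\emptyset$ and $d(Z)\le3$.*
4. *If $d(Z)=3$, then $[X_Z]=\sum e_i$ mod 2, summed over the neighbours of $Z$. If also $|H|$ is odd, then $[X_Z]=\sum\pm e_i$ integrally, for some orientation.*
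5. *Let $1\ne K\subset H$, and let $Z'\supset Z$ be a white vertex of $\Gamma_K$. Suppose that $d(Z')=d(Z)\ge2$ and that $X_{Z'}$ is connected. Then $X_Z=X_{Z'}$, and every neighbour of $Z'$ is fixed by $H$ and is a neighbour of $Z$.*

*Proof.* Part (1) restates the properties of $\lambda_i$, and (2) follows from Proposition 2.3. For (3) and (4), evaluate the power of $a_i$, or the class $c_1(\mathcal L_j)$ for any $j\in I$, on the boundary in Proposition 2.3. A class coming from $\mathcal L_j$ vanishes on the inner ends at all other vertices.

In (5), $X_Z$ is a non-empty closed submanifold of $X_{Z'}$ of the same dimension, so the two are equal. If $i$ is a neighbour of $Z'$, a power of the class $a_i$ on $Z'$ evaluates to $1$ on $X_Z$. By Proposition 2.3 for $Z$, it is non-zero on some inner end of $Z$. That end must be at $i$. ∎

Suppose that $V_i$ is genuine on $H\subset G_i$. Then $Y_i=P(V_i)$ is a linear $H$-action on $\mathbb{CP}^2$, and the edges at $i$ are the components of $Y_i^H$. We call these ends *genuine*, as well as all outer ends. The action on $Y_i$ is effective, since an element $h\ne1$ acting trivially would give a white vertex with $d=5$. By (2.1), the tangential representation $T$ at a genuine end satisfies $U=T\oplus\mathbb R$.

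## 3. The structure of the singular set

**Definition 3.1.** A subgroup $H\ne1$ is *standard* if:

- **(S1)** $V_i$ is genuine on $H$ for every $i\in I^H$;
- **(S2)** $\Gamma_H$ is a tree;
- **(S3)** every arc has exactly two ends, and $X_Z$ is connected for every other white vertex $Z$.

We will show that $H$ is standard if it is cyclic, has a fixed point, or has odd order.

Write $b(M)$ for the total mod $p$ Betti number. We use the following form of the Smith inequality. If $g$ has prime order $p$, acts smoothly on a closed manifold $M$, and permutes a basis of $H^*(M;\mathbb F_p)$, then $b(M^g)$ is at most the number of fixed basis elements. This is read off from the Borel spectral sequence in degrees above $\dim M$ [Br, Chapter VII]; compare [E, Proposition 2.4].

### 3.1. Cyclic subgroups

**Proposition 3.2.** *Every cyclic subgroup $H=\langle h\rangle\ne1$ is standard. If $d(Z)=3$, then $X_Z$ is diffeomorphic to the connected sum of the inner ends of $Z$, or to $S^2$ if there are none.*

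*Proof.* We use induction on $|H|$. Suppose that $h$ is linear at $t$ vertices and antilinear at $c$ vertices. The Lefschetz formula gives $\chi(X^h)=2+t-c$. The components of $X^h$ have even dimension, so every white vertex has $d=1$ or $d=3$.

Let $\chi_i$ be the sum of the Euler characteristics of the inner ends at $i$. If $h$ is linear at $i$, then
$$\chi_i=\sum_s\max(m_s,0)\ge3,$$
with equality exactly when $V_i$ is genuine. If $h$ is antilinear at $i$, then $V_i$ is genuine by induction and Lemma 1.2, and $\chi_i=1$ by the Lefschetz formula on $Y_i$.

Next let $d(Z)=3$. Suppose that $k(Z)$ inner ends of $Z$ are copies of $\mathbb{RP}^2$; the rest are copies of $\mathbb{CP}^1$. By Proposition 2.3, the degree-one classes belonging to the real ends satisfy $a_ia_j[X_Z]=\delta_{ij}$. Hence $b_1(X_Z;\mathbb F_2)\ge k(Z)$, and $X_Z$ is non-orientable if $k(Z)>0$. We claim that $b_1(X_Z;\mathbb F_2)=k(Z)$.

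If $h$ has prime order $p$, the Smith inequality gives $b(X^h)\le2+t+c$. Subtracting the Euler characteristic gives $b_1(X^h;\mathbb F_p)\le c$.

- If $p=2$, then $\sum k(Z)=c$, and the claim follows.
- If $p$ is odd, then $c=0$ and the fixed surfaces are orientable, so they are spheres.

If $h$ has composite order, each component of $X_Z$ is oriented by the normal rotation. It is also a component of the fixed set of a subgroup of prime order, so it is a sphere by induction. This proves the claim.

Now every white vertex satisfies
$$\chi(X_Z)-2\ \ge\ \sum_P\big(\chi(P)-2\big),\tag{3.1}$$
where $P$ runs over its inner ends, with equality exactly when (S3) holds at $Z$. For an arc this says that there are at least two ends. For $d=3$ it follows from $\chi(X_Z)=2b_0(X_Z)-k(Z)$.

Let $\Gamma_H$ have $w$ white vertices and $e$ edges. Since it is a forest, summing (3.1) gives
$$2+t-c\ \ge\ 2w-2e+\sum_i\chi_i\ \ge\ 2w-2e+3t+c\ =\ 2b_0(\Gamma_H)+t-c.$$
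The graph is non-empty, because either $I^H\ne\emptyset$ or $\chi(X^h)=2$. So it is connected and all the inequalities are equalities. This proves (S1)–(S3). The last assertion follows from the classification of surfaces. ∎

### 3.2. Orientations and Euler numbers

Let $\sigma(F)$ be the contribution of a component $F$ of the fixed set of $h$ to the $G$-signature formula [AS]. It is $-\cot(a/2)\cot(b/2)$ for a point with rotation angles $(a,b)$. It is $(F\cdot F)/\sin^2(\theta/2)$ for a surface with normal angle $\theta$. Put $\nu(F)=\frac12(\sigma(F)-\chi(F))$, and extend $\sigma$ and $\nu$ additively.

Twice the symbol class of $\delta$ is the difference of those of the signature and Euler operators. So for a lift $\tilde h$ of $h$ to a line bundle $L$, the Lefschetz formula of [AS] reads
$$\operatorname{tr}\big(\tilde h\mid\operatorname{ind}(\delta\otimes L^k)\big)=\sum_Fu_F^k\big(\nu(F)+k\,\nu'(F)\big).\tag{3.2}$$
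Here $u_F$ is the eigenvalue of $\tilde h$ on $L|_F$. The number $\nu'(F)$ is a constant multiple of $\cot(\theta/2)\deg(L|_F)$ if $F$ is an orientable surface, and is zero otherwise. For $k=0$ the left side is $-1$, since $b_1(X)=b_2^-(X)=0$.

**Proposition 3.3.** *Let $Z$ be a white vertex of $\Gamma_{\langle h\rangle}$. Then*
$$\sigma(X_Z)=\sum_P\sigma(P),$$
*where $P$ runs over the inner ends of $Z$, and $\sigma(P)$ is computed in the corresponding $Y_i$. If $X_Z$ is a sphere, then $[X_Z]=\sum\pm e_i$, summed over the neighbours of $Z$.*

*Proof.* We first prove the formula under the following assumption.

$(*)$ If $h$ is linear at $i$ and $L=L_i$, then $\nu'(F)=0$ unless $F$ lies in a neighbour of $i$.

Suppose that $h$ is linear at $i$, and choose a lift $\tilde h\in\tilde G_i$. The edges $P$ at $i$ correspond to the distinct eigenvalues $u_P$ of $\tilde h$ on $V_i$. By Lemma 2.5(1), $u_F=u_P$ for every $F$ in the branch of the tree that leaves $i$ along $P$.

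Let $S_P$ and $S'_P$ be the sums of $\nu(F)$ and $\nu'(F)$ over this branch. By $(*)$, $S'_P=0$ unless $u_P$ is a double eigenvalue. Corollary 2.4 and (3.2) give
$$\sum_Pu_P^k\,(S_P+kS'_P)=\begin{cases}-1&k=0,\\ \ \ 0&k=\pm1.\end{cases}$$
These are three linear equations in three unknowns. Their matrix is a Vandermonde matrix, confluent if there is a double eigenvalue, so the solution is unique.

Apply the same argument to the action on $Y_i$ and its tautological bundle. It gives the same equations, with $\nu(P)$ in place of $S_P$. Therefore $S_P=\nu(P)$. This equality also holds if $h$ is antilinear at $i$. In that case $i$ has a single edge, and both sides equal $-1$.

The set $X^h$ is the disjoint union of $X_Z$ and, for each neighbour $i$ of $Z$, the outer ends in the branches at $i$ not containing $Z$. Hence
$$-1=\nu(X_Z)+\sum_P\big(-1-\nu(P)\big).$$
Together with equality in (3.1), this gives the formula for $\sigma(X_Z)$.

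It remains to check $(*)$ and the statement about spheres.

- If $h$ is an involution, $(*)$ holds because $\cot(\pi/2)=0$. The formula then says that the self-intersection of a sphere $X_Z$ is the number of neighbours of $Z$. With the mod 2 statement in Lemma 2.5(4), this forces $[X_Z]=\sum\pm e_i$.
- If $h$ has odd prime order, Lemma 2.5(4) gives the homology class, and $(*)$ follows.
- If $h$ has composite order, each fixed surface is a sphere, fixed by a subgroup of prime order. By Lemma 2.5(5) it has the same neighbours for both groups. This gives the homology class, and hence $(*)$. ∎

In particular, the normal Euler number of a surface $X_Z$ is the sum of those of the inner ends of $Z$. The next two statements hold for every subgroup $H\ne1$.

**Corollary 3.4.** *Let $Z$ be a white vertex of $\Gamma_H$. The tangential representations at an outer end and at a genuine inner end of $Z$ are isomorphic as oriented representations. Those at two distinct outer ends, or at two distinct genuine inner ends, are opposite.*

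*Proof.* By (2.1), the representations are isomorphic if we ignore orientations. By Lemma 1.1(1), it suffices to compare them on each $\langle h\rangle$, where the rotation angles are $(a,\pm b)$.

If $\sin a\sin b=0$, there is an orientation-reversing automorphism, and nothing to prove. Otherwise the two ends are isolated fixed points of $h$, so they are the two ends of an arc of $\Gamma_{\langle h\rangle}$. By Proposition 3.3, their values of $\sigma$ are equal in the first case and have sum zero in the second. These values are non-zero and change sign with the orientation. ∎

**Lemma 3.5.** *If a white vertex of $\Gamma_H$ has one genuine end, then all its ends are genuine.*

*Proof.* Let $T$ be the tangential representation at the genuine end. Consider another end, of weight $s$ at $i$. By Lemma 1.2, it suffices to show that $V_i$ is genuine on $H_+=H\cap\ker\varepsilon_i$. By Proposition 3.2, we may assume that $H_+$ is not cyclic.

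Put $W=s^*V_i-\mathbb C$, a virtual complex representation of $H_+$ of dimension two. By (2.1), $W+\overline W=T_{\mathbb C}$. On each cyclic subgroup, $W$ is genuine and is a tangential representation of $Y_i$. By Corollary 3.4 for cyclic groups, we can orient $T$ so that $W\cong T$ as oriented representations of every cyclic subgroup. Comparing characters gives
$$\Lambda^+(T)_{\mathbb C}=1+\Lambda^2W+\overline{\Lambda^2W},\qquad W\otimes\overline W=1+\Lambda^-(T)_{\mathbb C}.$$

By the first equation, the fixed subspace of $\Lambda^+(T)$ has odd dimension, so it is non-zero. If $H_+$ also acted trivially on $\Lambda^-(T)$, it would lie in a circle subgroup of $SO(T)$ and be cyclic. So the fixed subspace of $\Lambda^-(T)$ has dimension at most one, and the second equation gives $\langle W,W\rangle\le2$.

Suppose that an irreducible $\rho$ has negative multiplicity in $W$. Since $W+\overline W$ is genuine, $\bar\rho$ has positive multiplicity. The bound on the norm forces $W=\bar\rho-\rho$, contradicting $\dim W=2$. ∎

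### 3.3. Subgroups with a fixed point

We count the Klein four-group as dihedral.

**Lemma 3.6.** *A dihedral subgroup $H$ with $X^H\ne\emptyset$ is standard.*

*Proof.* Write $H=N\rtimes\langle g\rangle$, where $N$ is cyclic and all elements outside $N$ are involutions.

For (S1), note that $H\cap\ker\varepsilon_i$ is cyclic or dihedral. By Lemma 1.2 and Proposition 3.2, we may assume that $H$ is linear at $i$. The group $\tilde N$ is abelian of index two in $\tilde H$. A representation induced from a character of $\tilde N$ has non-negative inner product with $V_i$, by Frobenius reciprocity.

The remaining irreducibles come in pairs $\psi_\pm$, extending an invariant character of $\tilde N$. Their multiplicities satisfy $m_++m_-\ge0$. The difference $m_+-m_-$ is the average over $h\notin N$ of $\operatorname{tr}(\tilde h\mid V_i)\overline{\psi_+(\tilde h)}$. Each such $h$ is a non-trivial involution of $\mathbb{CP}^2$, so the trace has absolute value $1$. Thus $|m_+-m_-|\le1$, and both multiplicities are non-negative.

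Now $H$ acts on the tree $\Gamma_N$. For an $H$-fixed white vertex $Z$ of $\Gamma_N$, let $\Gamma(Z)\subset\Gamma_H$ consist of the white vertices contained in $Z$, their edges, and the $H$-fixed neighbours of $Z$. We claim that $\Gamma(Z)$ is empty or connected, and that it satisfies (S3).

Suppose that $Z$ is an arc. If $g$ exchanges its two ends, then $\Gamma(Z)$ is empty. If $g$ fixes both, they lie in a single arc of $\Gamma_H$ by Lemma 2.5(2).

Otherwise $F=X_Z$ is a surface. Suppose that $g$ preserves $t$ inner ends $\mathbb{CP}^1$ and $k$ inner ends $\mathbb{RP}^2$. The classes $a_i$ of all the real ends form a basis of $H^1(F;\mathbb F_2)$ permuted by $g$. Hence $b(F^g)\le2+k$, with $p=2$.

On an invariant $\mathbb{CP}^1$, the involution $g$ acts projectively or by complex conjugation, so its fixed set has $b=2$. On an invariant $\mathbb{RP}^2$ its fixed set has $b=3$. Since $H$ is not cyclic, it fixes no surface pointwise, so each white vertex $Z_1$ of $\Gamma(Z)$ has $d\le2$. By Lemma 2.5,
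$$b(X_{Z_1})-2\ \ge\ \sum_P\big(b(P)-2\big),$$
with equality exactly when (S3) holds at $Z_1$. Summing as in Proposition 3.2 gives $b(F^g)\ge2b_0(\Gamma(Z))+k$. This proves the claim.

The $H$-fixed part of $\Gamma_N$ is a tree containing $I^H$, and every white vertex of $\Gamma_H$ belongs to some $\Gamma(Z)$. The claim therefore shows that $\Gamma_H$ is connected. It is non-empty because $X^H\ne\emptyset$. ∎

**Proposition 3.7.** *Every subgroup $H\ne1$ with $X^H\ne\emptyset$ is standard.*

*Proof.* We use induction on $|H|$, and may assume that $H$ is neither cyclic nor dihedral. Let $\Gamma^0$ be a component of $\Gamma_H$ containing an outer end. By Lemma 3.5, all ends in $\Gamma^0$ are genuine.

Suppose first that $\Gamma^0$ has a white vertex $Z$ with $d(Z)\ge2$. Its tangential representation is $T=\mathbb R\oplus\mathbb R^3$, so $H$ is a tetrahedral, octahedral or icosahedral subgroup of $SO(3)$. Then $\Lambda^\pm(T)$ are irreducible, so $H$ preserves no complex structure on $T$ up to sign. Hence $Z$ has no inner end.

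Let $K\subset H$ be a Klein four-group, and $Z'\supset Z$ the corresponding white vertex of $\Gamma_K$. Then $d(Z')=d(Z)=2$. By Lemma 2.5(5), $Z'$ has no neighbours and $X_{Z'}=X_Z$. Since $\Gamma_K$ is connected, $I^K$ is empty and $X^K$ is the circle $X_Z$. So $\Gamma_H=\{Z\}$, and $H$ is standard.

We may therefore assume that every white vertex $Z$ of $\Gamma^0$ is an arc. By Lemma 1.1(2), $Z$ lies in an arc $Z_h$ of $\Gamma_{\langle h\rangle}$ for some $h\in H$. Distinct ends of $Z$ give distinct ends of $Z_h$. So $Z$ has exactly two ends, and they are the ends of $Z_h$.

It remains to show that $\Gamma^0=\Gamma_H$. Suppose that $y$ is a black vertex or an outer end outside $\Gamma^0$. Let $i$ be a black vertex of $\Gamma^0$, and put $s=\lambda_i(y)$. We claim that $s$ is the weight of an edge at $i$.

For a proper subgroup $K\ne1$, the graph $\Gamma_K$ is connected, so $m_{s|K}(V_i)>0$ by Lemma 2.5(1). If $H$ is not linear at $i$, the claim follows from Lemma 1.2. If $H$ is linear at $i$, then $W=s^*V_i$ is a faithful three-dimensional complex representation in which every element has the eigenvalue $1$. Expanding $\det(1-h)=0$ gives
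$$1\oplus\Lambda^2W\cong W\oplus\Lambda^3W.$$
Suppose that $W^H=0$. Then $\Lambda^3W$ is trivial and $W\cong\Lambda^2W\cong\overline W$. There is no quaternionic summand, since the complementary line would be trivial. So $W$ is real, and $H\subset SO(3)$. But $W$ is reducible, because $i$ has an edge. This makes $H$ cyclic or dihedral, a contradiction. The claim follows.

Thus $y$ selects one edge at each black vertex of the finite tree $\Gamma^0$. Following the selected edges, we reach a white vertex $Z$ that is selected by all its neighbours. In the tree $\Gamma_{\langle h\rangle}$, however, $y$ is neither an outer end nor a neighbour of the arc $Z_h$. So $y$ lies beyond some neighbour $i$ of $Z_h$, which is also a neighbour of $Z$. By Lemma 2.5(1), $\lambda_i(y)$ and $\lambda_i(Z)$ differ on $\langle h\rangle$. This contradicts the choice of $Z$. ∎

### 3.4. Subgroups of odd order

A subgroup of odd order in $SO(4)$ lies in a maximal torus. So a subgroup of odd order with a fixed point is abelian of rank at most two.

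**Proposition 3.8.** *Let $H$ have odd order, with $X^H=\emptyset$. Then $I^H$ has a single element $i$, and $H$ has an abelian normal subgroup $N$ of index three. On $H$, the representation $V_i$ is genuine, irreducible, and induced from a character of $\tilde N$. In particular $H$ is standard.*

*Proof.* Assume first that $H$ has a normal subgroup $A\ne1$ with $X^A\ne\emptyset$. Then $A$ is abelian and standard. At each black vertex $j$ of $\Gamma_A$, the group $A$ has a fixed point in $Y_j$. So $V_j$ is a sum of three characters, and $j$ has two or three edges.

Suppose that a subgroup $K\subset H$ fixes a white vertex of $\Gamma_A$. Having odd order, $K$ fixes both ends of any arc that it fixes. It also fixes all edges at a black vertex once it fixes one. Moving outwards in the tree, we reach a $K$-invariant component of $X^A$. This is a point or a sphere, so $X^K\ne\emptyset$.

The group $H$ fixes a non-empty subtree of the bipartite tree $\Gamma_A$. By the last paragraph, this subtree is a single black vertex $i$. Thus $I^H=\{i\}$, and $H$ permutes three edges at $i$ cyclically. The kernel $N$ of this permutation fixes a white vertex, so it has a fixed point and is abelian and standard. The group $\tilde N$ acts faithfully on $V_i$, preserving the three eigenlines of $\tilde A$. So $\tilde N$ is abelian, and $V_i$ restricts to a sum of three distinct characters permuted cyclically by $H$.

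An irreducible representation of $\tilde H$ is either induced from $\tilde N$, or is one of the three extensions of an invariant character. The multiplicities of the induced ones are given by Frobenius reciprocity. The three extensions of an invariant character have total multiplicity zero in $V_i$. None has positive multiplicity: it would give an inner end whose white vertex has no other end, contrary to Lemma 2.5. Hence all three have multiplicity zero, and $V_i$ is the asserted induced representation.

It remains to find $A$. Since $H$ is solvable [FT], a minimal normal subgroup $A$ is elementary abelian. Suppose that $X^A=\emptyset$. Cyclic groups of odd order have fixed points, by the Lefschetz formula, so the case already proved applies to $A$. It gives a faithful irreducible projective representation of $A$ of dimension three. As $A$ is abelian, this forces $A\cong(\mathbb Z/3)^2$. The image of $H$ in $GL_2(\mathbb F_3)$ has odd order, so it is a 3-group and fixes a line in $A$. This contradicts minimality. ∎

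## 4. The construction of the model and the proofs of Theorems A, B and C

Assume one of the hypotheses of Theorem A. By Section 3, every subgroup $H\ne1$ is standard. Moreover $G$ fixes an element of $I$ or a point of $X$. For cyclic groups this follows from the Lefschetz formula, and for groups of odd order from Proposition 3.8. Each $V_i$ is genuine on $G_i$, so we have linear actions $Y_i=P(V_i)$, which we take to be permuted by $G$.

### 4.1. The root

If $I^G\ne\emptyset$, choose $r\in I^G$. Otherwise choose $x\in X^G$, and adjoin a new fixed vertex $r$ with $Y_r=S(T_xX\oplus\mathbb R)$. Orient $Y_r$ so that the north pole has tangential representation $T_xX$. The south pole then has the opposite one.

In the second case we enlarge each $\Gamma_H$ by the black vertex $r$. Let $Z$ be the white vertex containing $x$.

- If $d(Z)\ge2$, join $r$ to $Z$ by the inner end $Y_r^H=S^{d(Z)-1}$.
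- If $Z$ is an arc, replace it by two arcs. The ends of the first are $x$ and the north pole. The ends of the second are the south pole and the other end of $Z$.

In both cases, the graphs have the following properties.

**(P1)** $\Gamma_H$ is a tree containing $r$. The edges at a black vertex $i$ are the components of $Y_i^H$.

**(P2)** Each $X_Z$ is diffeomorphic to the connected sum of the inner ends of $Z$. For surfaces, the normal Euler numbers add. The oriented tangential representation of $X_Z$ agrees with that of each inner end, and those of two distinct inner ends are opposite.

**(P3)** The group $G$ permutes the graphs $\Gamma_H$. An inclusion $1\ne K\subset H$ induces a map $\Gamma_H\to\Gamma_K$, sending each end to the end that contains it.

**(P4)** If this map sends $Z$ to $Z'$ and $d(Z)=d(Z')$, then $H$ fixes every neighbour of $Z'$.

Properties (P1) and (P3) follow from the definitions. Property (P2) follows from (S3), Propositions 3.2 and 3.3, and Corollary 3.4. For arcs, (P4) holds because the two ends of $Z$ map onto the two ends of $Z'$. For other white vertices it is Lemma 2.5(5).

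### 4.2. The tree and the connecting points

Let $i\ne r$. If $G_i=1$, put $i^-=r$, $C_i=Y_i$ and $C_i'=Y_r$. Otherwise, the path from $i$ to $r$ in $\Gamma_{G_i}$ begins with an edge $C_i\subset Y_i$, a white vertex $Z_i$, a second edge $C_i'$, and a black vertex. We define $i^-$ to be this black vertex, so that $C'_i\subset Y_{i^-}$.

This construction is equivariant. We have $G_i\subset G_{i^-}$, and if these groups are equal and non-trivial then $i^-$ is nearer to $r$ in $\Gamma_{G_i}$. So the map $i\mapsto i^-$ defines a tree with root $r$.

**Lemma 4.1.** *There are connecting points $p_i\in C_i$ and $q_i\in C_i'$ satisfying the conditions of §1.3.*

*Proof.* We first show that the pointwise stabilizer $H$ of $C_i'$ is $G_i$. If $G_i=1$, this holds because $G$ acts effectively on $Y_r$. Otherwise $H\supset G_i$, and $C_i'$ is also an edge of $\Gamma_H$. Its white vertex maps to $Z_i$ and has the same value of $d$. By (P4), $H$ fixes $i$.

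Hence a generic point of $C_i'$ has stabilizer exactly $G_i$. So does every point of $C_i$.

If $Z_i$ is an arc, the points $p_i$ and $q_i$ are forced. The forced points are all distinct. Indeed, such a point determines its stabilizer $G_i$, and then the arc of $\Gamma_{G_i}$ of which it is an end. Of the two ends of that arc, $p_i$ is the one farther from the root.

For the remaining orbits of vertices, $C_i$ and $C_i'$ have positive dimension. Choose generic points for one $i$ in each orbit, avoiding all earlier choices, and translate by $G$. The tangential representations at $p_i$ and $q_i$ are opposite by (P2). ∎

Let $Y$ be the resulting equivariant connected sum. It is diffeomorphic to $\#^n\mathbb{CP}^2$.

### 4.3. The proof of Theorem A

Fix $H\ne1$. Define a graph $\Gamma'_H$ with the same black vertices and edges as $\Gamma_H$. Its white vertices are the classes of edges under the equivalence relation that identifies, for each $H$-fixed $i\ne r$, the edges containing $p_i$ and $q_i$. This graph is connected, because each such $i$ is joined to $i^-$.

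By (P3) for $H\subset G_i$, equivalent edges meet the same white vertex of $\Gamma_H$. So there is a map $\Gamma_H'\to\Gamma_H$, bijective on black vertices and edges, and surjective on white vertices. A connected graph with $e$ edges has at most $e+1$ vertices, and the tree $\Gamma_H$ has exactly $e+1$. The map is therefore an isomorphism.

By §1.3, it follows that $Y^H$ is the disjoint union, over the white vertices $Z$ of $\Gamma_H$, of the connected sums $Y_Z$ of the inner ends of $Z$. By (P2), $X_Z$ and $Y_Z$ are both empty or both connected. So $X_Z\mapsto Y_Z$ is a bijection on components.

Let $L_i'$ be the pull-back of the tautological bundle under the $G_i$-map $Y\to Y_i$ that collapses the other summands. Define $\varphi$ by $c_1(L_i)\mapsto c_1(L_i')$, for $i\in I$. This is an isometry. It is equivariant because $G_i$ acts on both classes by $\varepsilon_i$.

We now check Definition 1.3. Condition (1) follows from (P3). Conditions (2) and (3) follow from (P2) and Lemma 2.5(4).

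For (4), suppose first that $h$ fixes $e_i$, and choose a lift $\tilde h\in\tilde G_i$. Let $P$ be the first edge of the path from $i$ to $Z$ in $\Gamma_{\langle h\rangle}$. By Lemma 2.5(1), the eigenvalue of $\tilde h$ on $L_i|_{X_Z}$ is $u_P$. The collapsing map sends $Y_Z$ into $P$, so the eigenvalue on $L_i'|_{Y_Z}$ is also $u_P$.

A general $h$-invariant class is an integral combination of orbit sums $e_i+he_i+\dots+h^{l-1}e_i$, with $h^le_i=e_i$. A lift of $h^l$ to $L_i$ induces a lift of $h$ to the tensor product of the $l$ translates of $L_i$. Its eigenvalue at a point of $X^h$ is that of $h^l$ on $L_i$, and the same holds in $Y$. So (4) follows from the first case and condition (1). ∎

### 4.4. The proof of Theorem B

If $G$ has a fixed point, it lies in a maximal torus of $SO(4)$, and hence also embeds in $PU(3)$. Otherwise Proposition 3.8 applies, and the effective action on $P(V_i)$ embeds $G$ in $PU(3)$ as stated. Conversely, every finite subgroup of $PU(3)$ acts on $\mathbb{CP}^2$. ∎

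### 4.5. The proof of Theorem C

Let $H=\ker\varepsilon_i$, which has index at most two in $G$. We do not need $V_i$ to be genuine on $H$.

Since $H$ is an abelian 2-group, the irreducible semilinear representations of $\tilde H$ all have the same dimension, a power of two. As $\dim V_i=3$, they are one-dimensional. Therefore $\sum m_s=3$, and $\sum m_s^2$ is odd.

By Proposition 3.2, each $h\ne1$ in $H$ acts on $V_i$ with eigenvalues of the form $u,-u,-u$. Its trace has absolute value $1$, so
$$\sum_sm_s^2=\frac{9+(|H|-1)}{|H|}=1+\frac8{|H|}.$$
This is an odd integer only if $|H|\le4$. Hence $|G|\le8$. ∎

The bound is attained on $\mathbb{CP}^2$ by the coordinate sign changes together with complex conjugation.

## References

[AH] N. Anvari and I. Hambleton, *Cyclic group actions on contractible 4-manifolds*, Geom. Topol. 20 (2016); arXiv:1412.5877.

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968), 546–604.

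[Ba] D. Baraglia, *Weights of finite cyclic actions on definite 4-manifolds*, arXiv:2609.14328.

[Br] G. E. Bredon, *Introduction to compact transformation groups*, Academic Press, 1972.

[D] S. K. Donaldson, *An application of gauge theory to four-dimensional topology*, J. Differential Geom. 18 (1983), 279–315.

[DK] S. K. Donaldson and P. B. Kronheimer, *The geometry of four-manifolds*, Oxford University Press, 1990.

[E] A. L. Edmonds, *Aspects of group actions on four-manifolds*, Topology Appl. 31 (1989), 109–124.

[FS] R. Fintushel and R. J. Stern, *SO(3)-connections and the topology of 4-manifolds*, J. Differential Geom. 20 (1984), 523–539.

[FT] W. Feit and J. G. Thompson, *Solvability of groups of odd order*, Pacific J. Math. 13 (1963), 775–1029.

[FU] D. S. Freed and K. K. Uhlenbeck, *Instantons and four-manifolds*, Springer, 1984.

[Fu] M. Furuta, *A remark on a fixed point of finite group action on $S^4$*, Topology 28 (1989), 35–38.

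[HL1] I. Hambleton and R. Lee, *Smooth group actions on definite 4-manifolds and moduli spaces*, Duke Math. J. 78 (1995), 715–732.

[HL2] I. Hambleton and R. Lee, *Perturbation of equivariant moduli spaces*, Math. Ann. 293 (1992), 17–37.

[HT] I. Hambleton and M. Tanase, *Permutations, isotropy and smooth cyclic group actions on definite 4-manifolds*, Geom. Topol. 8 (2004), 475–509.

[M] M. P. McCooey, *Symmetry groups of four-manifolds*, Topology 41 (2002), 835–851.

[P] E. Pesikoff, *Homological Nielsen realization for the manifolds $\#_n\mathbb{CP}^2$*, arXiv:2605.27537.

[W] D. M. Wilczyński, *Group actions on the complex projective plane*, Trans. Amer. Math. Soc. 303 (1987), 707–731.
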